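\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Effective connectedness]{Effective connectedness of closed affine Deligne-Lusztig varieties in affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two points in the same connected component of a Hodge-Newton irreducible closed affine Deligne-Lusztig variety are joined by a connected curve which stays near the geodesic between them in the Bruhat-Tits building, and whose degree is at most linear in their distance. The constants depend only on the group. We also determine the connected components of the Hecke correspondences on these varieties. Both results refine the theorem of Nie for unramified groups, and the argument gives a new proof of that theorem.
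\end{abstract}
\maketitle

\section{Introduction}
\subsection{} Let $\kk$ be an algebraic closure of $\FF_q$. Put $F=\FF_q((t))$ and $L=\kk((t))$, and write $\sigma$ for the Frobenius of $L/F$. Fix a connected reductive group $G$ over $\FF_q[[t]]$ with a maximal torus and a Borel subgroup $T\subseteq B$. Let $Y\supseteq Y^+$ be the sets of cocharacters and of dominant cocharacters of $T$. Put $K=G(\kk[[t]])$ and $\Gr=G(L)/K$, and let $\eta:\Gr\to\pi_1(G)$ be the natural map. We write $\inv(gK,g'K)=\mu\in Y^+$ if $g^{-1}g'\in Kt^\mu K$. The closed affine Deligne-Lusztig variety attached to $\lambda\in Y^+$ and $b\in G(L)$ is
$$X=X_{\preceq\lambda}(b)=\{x\in\Gr;\ \inv(x,b\sigma(x))\preceq\lambda\}.$$
We always assume that it is nonempty. Let $\nu_b$ be the dominant Newton point of $b$ and $\lambda^\diamond$ the $\sigma$-average of $\lambda$. The pair $(\lambda,b)$ is HN-irreducible if every simple coroot has a positive coefficient in $\lambda^\diamond-\nu_b$.

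By \cite[\S 2.4, \S 2.5]{CKV}, the study of $\pi_0(X)$ reduces to the case where $G$ is adjoint and simple over $F$ and $(\lambda,b)$ is HN-irreducible. In this case Nie \cite[Theorem 1.1]{N1} proved that $\eta$ induces a bijection
\begin{equation}\label{nie}
\pi_0(X)\cong(\sigma-1)^{-1}(\eta(t^\lambda)-\eta(b)).
\end{equation}
The split case is due to Viehmann \cite{Vi}, and the minuscule case to Chen-Kisin-Viehmann \cite{CKV}. The formula was extended to other groups and parahoric levels by He-Zhou \cite{HZ}, Chen-Nie \cite{CN} and Nie \cite{N2}, and to all groups and parahoric levels over $p$-adic fields by Gleason-Lim-Xu \cite{GLX}.

These theorems say that two points with the same image under $\eta$ can be connected. They do not say where the connecting variety lies or how large it is. We answer both questions, with bounds that are independent of $\lambda$ and $b$.

\subsection{} From now on $G$ is adjoint and simple over $F$. We regard the points of $\Gr$ as vertices of the Bruhat-Tits building of $G(L)$. We write $d(x,y)$ for their distance and $[x,y]$ for the geodesic between them. Degrees are taken with respect to the determinant line bundle of the adjoint representation.

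\begin{thm}\label{main}
There are constants $C$ and $C'$, depending only on $G$, with the following property. Let $(\lambda,b)$ be HN-irreducible, and let $x\ne y$ be points of $X_{\preceq\lambda}(b)$ with $\eta(x)=\eta(y)$. Then $x$ and $y$ lie on a connected projective curve $Z\subseteq X_{\preceq\lambda}(b)$ such that

(a) every point of $Z$ is at distance at most $C$ from $[x,y]$;

(b) $\deg Z\le C'd(x,y)$.

The constant $C$ depends only on the based root datum of $G$ with its $\sigma$-action, and not on $q$.
\end{thm}

For a single pair $(\lambda,b)$, one can compare $X$ with the building of the $\sigma$-centralizer of $b$ by the finiteness theorem of Rapoport-Zink \cite{RZ}, see also \cite{CoN}. This does not give uniform constants, since $X$ contains points arbitrarily far from that building as $\lambda$ grows.

Our second result concerns the Hecke correspondence
$$X^{(2)}_{\preceq\xi}=\{(x,y)\in X\times X;\ \inv(x,y)\preceq\xi\},\qquad \xi\in Y^+.$$
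It is empty unless $\sigma$ fixes the class of $\xi$ in $\pi_1(G)$. The case $\xi=0$ of the following theorem is \eqref{nie}.

\begin{thm}\label{pairs}
Let $(\lambda,b)$ be HN-irreducible, and assume that $\sigma$ fixes the class of $\xi$ in $\pi_1(G)$. Then $(x,y)\mapsto\eta(x)$ induces a bijection
$$\pi_0(X^{(2)}_{\preceq\xi})\cong(\sigma-1)^{-1}(\eta(t^\lambda)-\eta(b)).$$
\end{thm}

We also obtain a statement on the intersections of $X$ with the Schubert varieties $\Gr_{\preceq\xi}(x)=\{y\in\Gr;\ \inv(x,y)\preceq\xi\}$.

\begin{thm}\label{balls}
There is a dominant element $\delta$ of the coroot lattice, depending only on the based root datum with its $\sigma$-action, such that the following holds for all HN-irreducible $(\lambda,b)$, all $x\in\Gr$ and all $\xi\in Y^+$.

(a) $X\cap\Gr_{\preceq\xi}(x)$ meets at most one connected component of $X\cap\Gr_{\preceq\xi+\delta}(x)$.

(b) Let $x\in X$. Assume that $\xi$ is minuscule, or that $G$ is split and $\lambda$ is minuscule. Then $X\cap\Gr_{\preceq\xi}(x)$ is connected or empty.
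\end{thm}

\begin{rmk}
One cannot take $\delta=0$ in (a). Let $G=PU_3$, $b=1$ and $\lambda=\omega_1^\vee$. Then $X$ meets $\Gr_{\preceq\omega_1^\vee}(K)=\mathbb P^2$ in the Hermitian curve. Let $x\in\Gr_{\preceq\omega_2^\vee}(K)$ correspond to a general line. If $y\in\Gr_{\preceq\omega_2^\vee}(x)$ is not a point of this line, then $\inv(K,y)=2\omega_2^\vee$ and $K$ is the midpoint of $[y,\sigma(y)]$, so $y\notin X$. Hence $X\cap\Gr_{\preceq\omega_2^\vee}(x)$ consists of $q+1$ points.

In this example $x\notin X$. We have not been able to decide whether (b) holds for all $x\in X$ without conditions on $G$, $\lambda$ and $\xi$.
\end{rmk}

The proof of Theorem \ref{main} has three steps. Firstly, inside an apartment, $X$ is defined by linear inequalities whose linear parts do not depend on $(\lambda,b)$. The rounding argument of Cook-Gerards-Schrijver-Tardos \cite{CGST} then yields points of $X$ all along $[x,y]$. This reduces the problem to bounded $d(x,y)$. Secondly, we show that one of $x,y$ can be moved closer to the other inside $X$, unless $(x,y,b\sigma(x),b\sigma(y))$ is a limit of parallelograms. Thirdly, in the remaining case we lift the pair $(x,y)$ to the generic fiber of a deformation of the local shtuka at $x$, and connect the two points by local monodromy.

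The second step counts dimensions by folded galleries, as in \cite{De} and \cite{GHKR}. It uses the idea of He-Zhou \cite{HZ} that a curve in an affine stratum must reach the boundary. From \cite{N1} we use only one combinatorial statement, Proposition \ref{theta} below. The link between $\pi_0(X)$ and monodromy on a generic fiber appears in \cite{Ch} and \cite{GLX}. There the whole generic fiber is used, whereas we have to work at a single point of $X$. For $p$-divisible groups such local monodromy was computed by Lau \cite{La}.

In \S 2 we fix notation, and in \S 3 we carry out the first step. In \S 4 we state the other two steps as Propositions \ref{k1} and \ref{k2} and deduce the theorems. Proposition \ref{k1} is proved in \S 5, and Proposition \ref{k2} in \S 6 and \S 7.

\section{Preliminaries}
\subsection{}\label{setup} The triple $T\subseteq B\subseteq G$ descends to $\FF_q$. On a variety over $\FF_q$ we write $\sigma$ for the Frobenius endomorphism. We put $\phi=b\sigma$.

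Let $\Phi$ be the root system, $W_0$ the Weyl group and $\tilde W$ the extended affine Weyl group, with length function $\ell$. Let $I\subseteq K$ be a standard Iwahori subgroup and $\Fl=G(L)/I$. Relative positions in $\Fl$ lie in $\tilde W$ and are also denoted by $\inv$. We write $\Gr_\xi\subseteq\Gr_{\preceq\xi}$ for the Schubert cell and the Schubert variety centered at $K$.

For $\mu\in Y$ let $\bar\mu$ be its dominant conjugate. We write $\mu\preceq\xi$ if $\bar\xi-\bar\mu$ is a sum of positive coroots. We have $\inv(x,z)\preceq\inv(x,y)+\inv(y,z)$. We count $0$ as minuscule, so each class in $\pi_1(G)=Y/\ZZ\Phi^\vee$ contains exactly one dominant minuscule cocharacter. We normalize the metric by $|\chi|^2=\sum_{\alpha\in\Phi}\<\alpha,\chi\>^2$. Then $d(x,y)=|\inv(x,y)|$, and $\mu\prec\xi$ implies $|\mu|^2\le|\xi|^2-1$.

Let $\omega$ be a dominant character and $V_\omega$ the irreducible representation of lowest weight $-\omega$. For $g\in Kt^\mu K$ with $\mu\in Y^+$, the least valuation of a matrix entry of $g$ on $V_\omega$ is $-\<\omega,\mu\>$. Fix characters $\omega_j$ which are positive multiples of the fundamental weights. If $\xi\in Y^+$ and $\eta(g)=\eta(t^\xi)$, it follows that
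\begin{equation}\label{integral}
gK\in\Gr_{\preceq\xi}\iff t^{\<\omega_j,\xi\>}g\text{ is integral on }V_{\omega_j}\text{ for all }j.
\end{equation}

\subsection{}\label{building} We identify the standard apartment with $Y_\RR$, so that $t^\chi K$ corresponds to $\chi$. The map $\phi$ acts on the building as an isometry. For $\alpha\in\Phi$ and $k\in\ZZ$, the group $U_{\alpha,k}=U_\alpha(\kk t^k)$ fixes the half-apartment $\{\alpha\le k\}$.

For a bounded subset $\Omega$ of an apartment, let $K_\Omega$ be its pointwise stabilizer in $\ker\eta$. If $\Omega\subseteq\Omega'$, then $K_\Omega/K_{\Omega'}$ is an irreducible variety. Its dimension is the number of half-apartments which contain $\Omega$ but not $\Omega'$. It is an affine space if $\Omega$ and $\Omega'$ lie in the same walls.

\begin{lem}\label{rankone}
Let $\chi,\psi\in Y$ with $\<\alpha,\chi\>=k+1$, and let $1\ne u\in U_{\alpha,k}$.

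(a) $ut^\chi K=u't^{\chi-\alpha^\vee}K$ for a unique $u'\in U_{-\alpha,-k}$.

(b) $\inv(t^\psi K,ut^\chi K)$ is conjugate to $\chi-\psi$ if $\<\alpha,\psi\>\le k$, and to $\chi-\psi-\alpha^\vee$ otherwise. In the second case $d(t^\psi K,ut^\chi K)>|\chi-\psi|$.
\end{lem}
\begin{proof}
Part (a) is the usual computation in $SL_2$. In (b), the point $t^\psi K$ is fixed by $u$ in the first case and by $u'$ in the second. In the second case $\<\alpha,\chi-\psi\>\le0$, which gives the inequality.
\end{proof}

\subsection{} For $\nu,\nu'\in Y$ with $\nu,\nu'\preceq\lambda$, let
$$\Theta(\nu',\nu,\lambda)=\{\alpha\in\Phi;\ \<\alpha,\nu'-\nu\>\ge2,\ \nu'-\alpha^\vee\preceq\lambda,\ \nu+\alpha^\vee\preceq\lambda\}.$$

\begin{prop}[{\cite[Proposition 6.8]{N1}}]\label{theta}
If $\nu\ne\nu'$, then $\Theta(\nu',\nu,\lambda)\neq\emptyset$.
\end{prop}

\subsection{}\label{conf} Consider a $G(L)$-stable set of tuples in $\Gr$ or $\Fl$, defined by conditions on relative positions which bound all distances. We regard it as a variety by fixing one entry. The $G(L)$-orbits then become the orbits of the stabilizer of that entry, which is connected.

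Irreducible components, open orbits and orbit closures can be read off from the quotient by the loop group, so they do not depend on the entry that we fix. Neither do the dimensions of the components. Indeed, where two entries have relative position $w$, the two varieties are fibered over the Schubert cells of $w$ and $w^{-1}$, with the same fiber.

For $\xi\in Y^+$, let $\cQ_\xi$ be the set of quadrilaterals $(x,y,x',y')\in\Gr^4$ with
$$\inv(x,y)=\xi,\quad\inv(x',y')=\sigma(\xi),\quad\inv(x,x')\preceq\lambda,\quad\inv(y,y')\preceq\lambda.$$
We call $[\chi,\psi,\chi',\psi']=(t^\chi K,t^\psi K,t^{\chi'}K,t^{\psi'}K)$ a \emph{standard} quadrilateral. It is a \emph{parallelogram} if $\chi'-\chi=\psi'-\psi$.

Let $x,y\in X$ and $\xi=\inv(x,y)$. Then $(x,y,\phi x,\phi y)\in\cQ_\xi$. We say that the pair $(x,y)$ is \emph{parallel} if this quadrilateral lies in the closure of the orbit of a parallelogram in $\cQ_\xi$. This implies $\sigma(\xi)=\xi$.

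\section{The choice of intermediate points}

\begin{lem}\label{chain}
There is a constant $C_1$, depending only on the based root datum with its $\sigma$-action, with the following property. Let $x\ne y$ be points of $X$ with $\eta(x)=\eta(y)$, and put $l=\lceil d(x,y)\rceil$. Then there are points $x=z_0,z_1,\dots,z_l=y$ of $X$ such that

(a) $\eta(z_i)=\eta(x)$, $d(z_i,[x,y])\le C_1$ and $d(z_i,z_{i+1})\le2C_1+1$;

(b) any $\Gr_{\preceq\xi}(z)$ containing $x$ and $y$ contains all the $z_i$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the finite set of characters lying in the convex hull of some $W_0(-\omega_j)$. Let $\mathcal F$ be the finite set of linear forms
$$\chi\mapsto\<\varpi,\chi\>,\qquad\chi\mapsto\<\varpi',\sigma(\chi)\>-\<\varpi,\chi\>\qquad(\varpi,\varpi'\in\Sigma).$$
The signs of these forms cut $Y_\RR$ into finitely many pointed rational cones. On each extremal ray of each closed cone, choose a generator in $\ZZ\Phi^\vee$. Let $C_1$ be the sum of the lengths of all these generators.

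Write $x=gK$ and $y=gt^\mu K$ with $\mu\in\ZZ\Phi^\vee$. Let $\chi\in\ZZ\Phi^\vee$, and apply \eqref{integral} to $t^{-\chi}g^{-1}b\sigma(g)t^{\sigma(\chi)}$ in bases of weight vectors. We see that $gt^\chi K\in X$ if and only if $\chi$ satisfies a system of inequalities
$$f(\chi)\ge n_f\qquad(f\in\mathcal F),$$
where $n_f\in\ZZ\cup\{-\infty\}$ does not depend on $\chi$. If $x\in\Gr_{\preceq\xi}(z)$, the condition $gt^\chi K\in\Gr_{\preceq\xi}(z)$ has the same shape.

Choose a closed cone containing $\mu$, and write $\mu=\sum_ka_k\chi_k$ in terms of its generators, with real $a_k\ge0$. For $0\le i<l$ put
$$\mu_i=\sum_k\lfloor ia_k/l\rfloor\chi_k,\qquad z_i=gt^{\mu_i}K.$$
Both $\mu_i$ and $\mu-\mu_i$ lie in the cone. Hence $f(\mu_i)$ lies between $f(0)$ and $f(\mu)$ for every $f\in\mathcal F$. This gives $z_i\in X$ and (b). Finally $|\mu_i-i\mu/l|\le C_1$, which gives (a).
\end{proof}

\section{Proof of the main theorems}
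\subsection{} We need two propositions. The first does not require HN-irreducibility.

\begin{prop}\label{k1}
Let $x,y\in X$.

(a) Assume that $(x,y)$ is not parallel. After possibly interchanging $x$ and $y$, there is an irreducible projective curve in $X\cap\Gr_{\preceq\inv(x,y)}(x)$ which contains $y$ and a point $y_1$ with $\inv(x,y_1)\prec\inv(x,y)$.

(b) If $\lambda$ is minuscule and $\sigma$ fixes $\inv(x,y)$, then $(x,y)$ is parallel.
\end{prop}

By (a), the pair $(x,y)$ is parallel whenever $\inv(x,y)$ is minuscule.

\begin{prop}\label{k2}
Let $(\lambda,b)$ be HN-irreducible, $x\in X$, and $\xi\in Y^+$ with $\sigma(\xi)=\xi$. There is a connected closed subset $H_\xi(x)\subseteq X\cap\Gr_{\preceq\xi}(x)$ which contains

(a) every $y\in X\cap\Gr_{\preceq\xi}(x)$ such that $(x,y)$ is parallel;

(b) a point $y_0$ such that $\inv(x,y_0)$ is minuscule.
\end{prop}

If $\xi\in\ZZ\Phi^\vee$, then (b) says that $x\in H_\xi(x)$.

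\subsection{} We now deduce the theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=2C_1+1$. Choose a dominant $\delta\in\ZZ\Phi^\vee$ such that $\mu\preceq\delta$ for all $\mu\in\ZZ\Phi^\vee$ with $|\mu|\le(r^2+2)r$. Let $z\neq z'$ be points of $X$ with $\eta(z)=\eta(z')$ and $d(z,z')\le r$. We claim:

(i) $z$ and $z'$ lie in the same connected component of $X\cap\Gr_{\preceq\delta}(z)$.

Apply Proposition \ref{k1} (a) repeatedly. Each application moves one of the two points along a curve which stays within distance $r$ of the other point, and it lowers the square of their distance by at least $1$. So after at most $r^2$ moves the pair is parallel. By Proposition \ref{k2}, the two points then lie in a connected subset of $X$ within distance $r$ of one of them. All the subsets used lie within distance $(r^2+2)r$ of $z$, and $\eta$ is constant on their union. This proves (i).

(ii) $z$ and $z'$ lie on a connected curve in $X\cap\Gr_{\preceq\delta}(z)$ of degree at most $C_2$, where $C_2$ depends only on $G$.

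Degrees are invariant under $G(L)$, so we may assume $z=K$. Then $b_j=t^{\<\omega_j,\lambda\>}b$ is an integral matrix on $V_{\omega_j}$. By \eqref{integral}, a point $gK\in\Gr_{\preceq\delta}$ lies in $X$ if and only if all the $g^{-1}b_j\sigma(g)$ are integral. This depends only on the $b_j$ modulo a power of $t$ determined by $\delta$. So, for all $(\lambda,b)$, the sets $X\cap\Gr_{\preceq\delta}$ are fibers of one closed subset of $\mathbb A^N\times\Gr_{\preceq\delta}$. Hence the sum of the degrees of their irreducible components is bounded by some $C_2$.

Two distinct points of an irreducible projective variety of degree $e$ lie on a connected curve in it of degree at most $e$. Indeed, either the variety contains the line through them, or a general linear space of suitable codimension through this line cuts out a curve, which is connected by \cite[Th\'eor\`eme 7.1]{Jo}. Applying this along a chain of distinct irreducible components, we get (ii) from (i).

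Now apply (ii) to consecutive points in Lemma \ref{chain}, and let $Z$ be the union of the resulting curves. Since $l\le2d(x,y)$, the theorem holds with $C=C_1+|\delta|$ and $C'=2C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
By Theorem \ref{main}, the nonempty fibers of $\eta$ on $X$ are connected. By Proposition \ref{k2} (b), the set $\eta(X)$ is stable under $\pi_1(G)^\sigma$. This gives \eqref{nie}.

Let $\xi_0\preceq\xi$ be dominant and minuscule, so that $\sigma(\xi_0)=\xi_0$. All pairs in $X^{(2)}_{\preceq\xi_0}$ are parallel. So the proper map $X^{(2)}_{\preceq\xi_0}\to X$ has the nonempty connected fibers $H_{\xi_0}(x)$, and the theorem holds for $\xi_0$.

By Proposition \ref{k1} (a), each connected component of $X^{(2)}_{\preceq\xi}$ contains a parallel pair $(x,y)$. It then contains $\{x\}\times H_{\inv(x,y)}(x)$, which meets $X^{(2)}_{\preceq\xi_0}$. The theorem follows.
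\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Apply Lemma \ref{chain} to two points of $X\cap\Gr_{\preceq\xi}(x)$. Then $\Gr_{\preceq\delta}(z_i)\subseteq\Gr_{\preceq\xi+\delta}(x)$ for all $i$, and (a) follows from (i) above.

In (b) we may assume that the intersection is nonempty, and then $\sigma(\xi)=\xi$. By Proposition \ref{k1}, the pair $(x,y)$ is parallel for every $y$ in the intersection. So the intersection equals $H_\xi(x)$.
\end{proof}

\section{Proof of Proposition \ref{k1}}

\begin{lem}\label{polygon}
Let $w_1,\dots,w_n\in\tilde W$. Consider the variety of polygons $(\bc_0,\dots,\bc_n=\bc_0)$ in $\Fl$ with $\inv(\bc_{i-1},\bc_i)=w_i$. Each irreducible component has dimension at least $\frac12\sum_i\ell(w_i)$. If equality holds, the component has a dense orbit, represented by a polygon with all $\bc_i\in\tilde WI/I$.
\end{lem}
\begin{proof}
Subdividing the sides and absorbing elements of length zero, we may assume that each $w_i=s_i$ is a simple reflection. Fix $\bc_0=I$, and stratify by the sequence $u_i=\inv(\bc_0,\bc_i)$, which has $u_0=u_n=1$. On a nonempty stratum, for given $\bc_0,\dots,\bc_{i-1}$, the point $\bc_i$ ranges over $\mathbb A^1$ if $u_i>u_{i-1}$, over a point if $u_i<u_{i-1}$, and over $\mathbb G_m$ if $u_i=u_{i-1}$. The first two cases occur equally often. So the stratum is irreducible of dimension $(n+f)/2$, where $f$ is the number of steps of the third kind. This proves the inequality.

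If a component has dimension $n/2$, its general point satisfies $\inv(\bc_0,\bc_j)=s_1\cdots s_j$ for all $j$. By \S\ref{conf} we may fix $\bc_i$ instead of $\bc_0$. So the general point satisfies $\inv(\bc_i,\bc_j)=s_{i+1}\cdots s_j$ for all $i<j$. A set of alcoves which is isometric, for the Weyl distance, to a subset of the Coxeter group lies in an apartment \cite[Theorem 5.73]{AB}. Hence the general point is in the orbit of $(s_1\cdots s_iI)_i$.
\end{proof}

\begin{lem}\label{nested}
Suppose that the orbit of $[\chi,\psi,\chi',\psi']$ is open in $\cQ_\xi$. Put $\nu=\chi'-\chi$ and $\nu'=\psi'-\psi$, and let $\alpha\in\Theta(\nu',\nu,\lambda)$. Then one of the intervals $\alpha([\chi,\psi])$ and $\alpha([\chi',\psi'])$ lies in the interior of the other.
\end{lem}
\begin{proof}
We have $\nu'-\nu=(\psi'-\chi')-(\psi-\chi)$. So either $\<\alpha,\psi'\>>\<\alpha,\chi'\>$ or $\<\alpha,\psi\><\<\alpha,\chi\>$.

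Assume the former. Move the vertex $\psi'$ by $U_{\alpha,k}$ with $k=\<\alpha,\psi'\>-1$, keeping the other three vertices. This group fixes $\chi'$. By Lemma \ref{rankone} and $\nu'-\alpha^\vee\preceq\lambda$, the quadrilateral stays in $\cQ_\xi$. Since the orbit is open, a general such move changes no distance between the vertices. By Lemma \ref{rankone} (b), both $\<\alpha,\chi\>$ and $\<\alpha,\psi\>$ are therefore less than $\<\alpha,\psi'\>$.

Next move $\chi'$ by $U_{-\alpha,k}$ with $k=-\<\alpha,\chi'\>-1$. Using $\nu+\alpha^\vee\preceq\lambda$, we find in the same way that $\<\alpha,\chi\>$ and $\<\alpha,\psi\>$ are greater than $\<\alpha,\chi'\>$.

The other case is symmetric: one moves $\psi$ by a group $U_{-\alpha,k}$ and $\chi$ by a group $U_{\alpha,k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{k1} (a)]
Put $\xi=\inv(x,y)$. We assume that no curve as in the statement exists, for either order of $x$ and $y$, and we show that $(x,y)$ is parallel. We use the following remark twice.

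($*$) Let $A\cong\mathbb A^e$ be a subvariety of $\Gr$ or $\Fl$, with $\phi(A)\cong\mathbb A^e$. Suppose that a closed subset of $A\times\phi(A)$ has dimension greater than $e$ at $(z,\phi z)$. Then it contains the graph of $\phi$ over a closed irreducible curve in $A$ through $z$. The closure of this curve has a point outside $A$.

Indeed, the graph of $\phi$ is defined by $e$ equations, and $A$ contains no complete curve.

\emph{Step 1. The quadrilateral $(x,y,\phi x,\phi y)$ lies in the closure of an open orbit $O\subseteq\cQ_\xi$ which contains a standard quadrilateral.}

Let $v$ be the shortest element of $W_0t^\xi W_0$. Choose $\bc,\bd\in\Fl$ over $x,y$ with $\inv(\bc,\bd)=v$. Let $\tilde\cQ$ be the set of $(\bc_1,\bd_1,\bc_1',\bd_1')\in\Fl^4$ which lie over $\cQ_\xi$ and satisfy $\inv(\bc_1,\bd_1)=v$ and $\inv(\bc_1',\bd_1')=\sigma(v)$. The map $\tilde\cQ\to\cQ_\xi$ is a base change of a map of homogeneous spaces, so it is open.

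Let $\mathcal C$ be an irreducible component of $\tilde\cQ$ through $(\bc,\bd,\phi\bc,\phi\bd)$. Let $w$ and $w'$ be the generic values of $\inv(\bc_1,\bc_1')$ and $\inv(\bd_1,\bd_1')$ on $\mathcal C$. Then $\mathcal C$ is the closure of a component of the variety of polygons with sides $v,w',\sigma(v)^{-1},w^{-1}$. By Lemma \ref{polygon},
$$\dim\mathcal C=\ell(v)+\tfrac12(\ell(w)+\ell(w')+f)\quad\text{with }f\ge0.$$

Fix $\bc_1=\bc$. Then $\bc_1'$ varies in a Schubert variety of dimension $\ell(w)$. The fiber of $\mathcal C$ over $\bc_1'=\phi\bc$ is closed in $A\times\phi(A)$, where $A=\{\bd_1;\ \inv(\bc,\bd_1)=v\}\cong\mathbb A^{\ell(v)}$. At $(\bd,\phi\bd)$ it has dimension at least
$$\ell(v)+\tfrac12(\ell(w')-\ell(w)+f).$$
If $\ell(w')-\ell(w)+f>0$, then ($*$) gives a complete curve through $\bd$ whose image in $\Gr$ lies in $X\cap\Gr_{\preceq\xi}(x)$. It contains a point $\bd_1$ with $\inv(\bc,\bd_1)<v$. By the minimality of $v$, the image $y_1$ of $\bd_1$ satisfies $\inv(x,y_1)\prec\xi$. This contradicts our assumption.

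So $\ell(w')-\ell(w)+f\le0$. Interchanging $x$ and $y$ gives $\ell(w)-\ell(w')+f\le0$. Thus $f=0$, and $\mathcal C$ has a dense orbit as in Lemma \ref{polygon}. This orbit meets no other component, so it is open in $\tilde\cQ$. Its image is the required orbit $O$.

\emph{Step 2. A standard quadrilateral $[\chi,\psi,\chi',\psi']\in O$ is a parallelogram.}

Suppose not. By Proposition \ref{theta}, there is a root $\alpha$ as in Lemma \ref{nested}. Put $m=(\chi+\psi)/2$, $m'=(\chi'+\psi')/2$ and
$$e=\sum_{\beta>0}\lfloor\<\beta,\xi\>/2\rfloor=\sum_{\beta>0}\lfloor\<\beta,\sigma(\xi)\>/2\rfloor.$$
Among the half-apartments containing $m$ and $m'$, let $e_y$ be the number of those which miss $\psi$ or $\psi'$. Let $e_x$ be the number of those which miss $\chi$ or $\chi'$. We claim that
\begin{equation}\label{count}
e_x+e_y>2e.
\end{equation}

From each pair of opposite roots choose $\beta$ with $\<\beta,m\>\le\<\beta,m'\>$. Let $k_0$ be the minimum of $\beta$ on $[\chi,\psi]$, and $k_1$ its maximum on $[\chi',\psi']$. The half-apartments
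$$\{\beta\ge k\}\ \text{ for }k_0<k\le\<\beta,m\>,\qquad\{\beta\le k\}\ \text{ for }\<\beta,m'\>\le k<k_1$$
contain $m$ and $m'$ and miss a vertex. There are $\lfloor|\<\beta,\psi-\chi\>|/2\rfloor$ of the first kind and $\lfloor|\<\beta,\psi'-\chi'\>|/2\rfloor$ of the second. Summing over $\beta$ gives $2e$ distinct half-apartments. The half-apartments $\{\beta\ge k_0\}$ and $\{\beta\le k_1\}$ also contain $m$ and $m'$. For $\beta=\pm\alpha$, one of them misses a vertex by Lemma \ref{nested}. This proves \eqref{count}.

By symmetry we may assume $e_y>e$. Let $\pi$ be the morphism on $\cQ_\xi$ which replaces $y_1$ and $y_1'$ in $(x_1,y_1,x_1',y_1')$ by the midpoints of $[x_1,y_1]$ and $[x_1',y_1']$. For fixed $x_1=\chi$, the first replacement is the projection $K_\chi/K_{[\chi,\psi]}\to K_\chi/K_{[\chi,m]}$. By \S\ref{building}, its fibers are affine spaces of dimension $e$. The same holds for the second replacement.

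A half-apartment which contains $m$ but not $\psi$ contains $\chi$. So the fiber $K_{[\chi,m]}\psi$ is open in $K_m\psi$, and likewise for $\psi'$. Move the pair $(\psi,\psi')$ by $K_{[m,m']}$, keeping $\chi$ and $\chi'$. The orbit of this pair has dimension $e_y$, and a neighborhood of $(\psi,\psi')$ in it gives points of $\cQ_\xi$ in a single fiber of $\pi$. Since $O$ is open and homogeneous, the fibers of $\pi$ on $O$ have dimension at least $e_y$. By semicontinuity, the fibers of $\pi$ on $\bar O$ have dimension at least $e_y$ at every point.

The fiber through $(x,y,\phi x,\phi y)$ is closed in $A\times\phi(A)$. Here $A\cong\mathbb A^e$ consists of the $y_1$ with $\inv(x,y_1)=\xi$ for which $[x,y_1]$ and $[x,y]$ have the same midpoint. By ($*$) we get a curve in $X\cap A$ through $y$ whose closure leaves $A$. As $A$ is closed in the cell $\{y_1;\ \inv(x,y_1)=\xi\}$, the closure contains a point $y_1$ with $\inv(x,y_1)\prec\xi$. This contradiction finishes the proof.
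\end{proof}

\begin{proof}[Proof of Proposition \ref{k1} (b)]
Put $\xi=\inv(x,y)$. Since $\lambda$ is minuscule, every quadrilateral in $\cQ_\xi$ lies in the union of two closed alcoves, and hence in an apartment. So $\cQ_\xi$ has finitely many orbits, each containing a standard quadrilateral. It suffices to show that $[\chi,\psi,\chi',\psi']$ is a parallelogram if its orbit is open.

Put $\nu=\chi'-\chi$, $\nu'=\psi'-\psi$ and $\mu=\psi'-\chi$. The cocharacters $\mu-\nu$ and $\mu-\nu'$ are both conjugate to $\xi=\sigma(\xi)$. Each lies in a closed Weyl chamber containing $\mu$, because $\nu$ and $\nu'$ are minuscule. So they are conjugate under the stabilizer of $\mu$ in $W_0$, and hence so are $\nu$ and $\nu'$.

If $\nu\ne\nu'$, there is therefore a root $\alpha$ with $\<\alpha,\mu\>=0$, $\<\alpha,\nu'\>=1$ and $\<\alpha,\nu\>=-1$. Then $\alpha\in\Theta(\nu',\nu,\lambda)$ and $\<\alpha,\chi\>=\<\alpha,\psi'\>$. This contradicts Lemma \ref{nested}.
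\end{proof}

\section{Subgroups containing a unipotent radical}
In this section we use the relative root system of $G$ over $\FF_q$, which is irreducible. Let $\Delta$ be its set of simple roots, and let $U_a$ be the root groups. For $J\subseteq\Delta$ we have the standard parabolic subgroup $P_J=M_JN_J$ and the Weyl group $W_J$.

For $A=\FF_q$ or $\FF_q[[t]]$, let $G(A)^+$ be the subgroup generated by all $U_a(A)$. It is normal, and $G(A)=G(A)^+T(A)$. Over fields, subgroups containing a unipotent radical were studied by Timmesfeld \cite{Ti}. We give a direct proof of the statement we need.

\begin{lem}\label{generate}
Let $\Gamma\subseteq G(\FF_q[[t]])$ be a subgroup which contains a conjugate of $N_J(\FF_q[[t]])$ for some $J\ne\Delta$. Assume that its image in $G(\FF_q)$ lies in no proper parabolic subgroup defined over $\FF_q$. Then $\Gamma\supseteq G(\FF_q[[t]])^+$.
\end{lem}
\begin{proof}
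Let $A$ be either of the two rings, and let $\Gamma_A$ be the image of $\Gamma$ in $G(A)$. Choose $J\ne\Delta$ minimal such that a conjugate of $\Gamma_A$ contains $N_J(A)$, and replace $\Gamma_A$ by this conjugate. We claim:

(a) Suppose that $\Gamma_A$ meets $P_J(A)wP_J(A)$, where $w$ is shortest in $W_JwW_J$. Then every simple root $a$ in the support of $w$ is orthogonal to $J$. If $J=\emptyset$, then also $U_{-a}(A)\subseteq\Gamma_A$.

Conjugating $\Gamma_A$ by $P_J(A)$ does not affect the claim. So we may assume that $\Gamma_A$ contains $N_J(A)$ and $wN_J(A)w^{-1}$. We deduce the conclusion from these two inclusions by induction on the length of $w$.

Let $a\in\Delta$ with $s_aw<w$. Then $U_a\subseteq N_J$ and $U_{-a}\subseteq wN_Jw^{-1}$. So $\Gamma_A$ contains $U_{\pm a}(A)$, and hence a representative of $s_a$. Let $J'$ be the set of roots in $J$ orthogonal to $a$. The reflection $s_a$ sends each positive root of $M_J$ outside $M_{J'}$ to a root of $N_J$. Hence $\Gamma_A\supseteq N_{J'}(A)$, and $J'=J$ by minimality. It follows that $s_aw$ is shortest in its double coset. It satisfies the same two inclusions, so (a) follows by induction.

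Take $A=\FF_q$. By the Bruhat decomposition and the assumption, $J$ and the supports of the elements $w$ in (a) cover $\Delta$. Since the root system is irreducible, $J=\emptyset$. So $\Gamma_A$ contains $U_{\pm a}(A)$ for all $a\in\Delta$, and hence $G(A)^+$.

Now take $A=\FF_q[[t]]$. By the previous case, some element of $\Gamma_A$ reduces into the open Bruhat cell. It then lies in $B(A)w_0B(A)$, where $w_0$ is the longest element. The set $J$ and the support of the shortest element of $W_Jw_0W_J$ cover $\Delta$, and we conclude as before.
\end{proof}

\section{Proof of Proposition \ref{k2}}
Replacing $b$ by a $\sigma$-conjugate, we assume $x=K$. We deform $b$ by moving its pole from $t=0$ to $t=\zeta$, as for local shtukas \cite{HV}. The construction below takes place in varieties of finite type.

\subsection{} Choose $n\ge1$ such that $K$ acts on $\Gr_{\preceq\xi}$ through $G_n=G(\kk[t]/t^n)$. We view $G_n$ as a connected algebraic group over $\FF_q$, and we use the same notation for subgroups of $G$.

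The translates of the big cell by $G(\kk[t^{\pm1}])$ cover $\Gr$. So $p_0=bK$ has an affine open neighborhood $D\subseteq\Gr_{\preceq\lambda}$ with an element $h\in G(\mathcal O(D)[t^{\pm1}])$ such that $p=h_p(t)K$ for $p\in D$. Write $b=h_{p_0}k_0$ with $k_0\in K$. Put
$$S=\mathbb A^1\times D\times G_n,\qquad s_0=(0,p_0,k_0).$$
Let $\zeta$ be the coordinate on $\mathbb A^1$, and let $S^\circ=\{\zeta\ne0\}$. Expansion at $t=0$ gives a morphism
$$\gamma:S^\circ\to G_n,\qquad\gamma(\zeta,p,k)=h_p(t-\zeta)k.$$
Let $\cH\subseteq S\times\Gr_{\preceq\xi}$ be the closure of
$$\cH^\circ=\{(s,y)\in S^\circ\times\Gr_{\preceq\xi};\ y=\gamma(s)\sigma(y)\}.$$
We define $H=H_\xi(x)$ to be the fiber of $\cH$ over $s_0$.

Put $E=\Gr_{\preceq\xi}(\FF_q)$. If $\gamma(s)=g\sigma(g)^{-1}$, then the fiber of $\cH^\circ$ over $s$ is $gE$. Such a $g$ exists by Lang's theorem. Let $\xi_0\preceq\xi$ be dominant and minuscule. Then $\cH\cap(S\times\Gr_{\xi_0})$ is proper and dominant over $S$. So $H$ meets $\Gr_{\xi_0}$, which is Proposition \ref{k2} (b).

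\begin{lem}\label{inX}
$H\subseteq X$.
\end{lem}
\begin{proof}
Let $y\in H$. Choose a point $(\zeta,p,k,\tilde y)$ of $\cH$ over $A=\kk[[\epsilon]]$ with closed point $(s_0,y)$ and generic point in $\cH^\circ$. Represent $\tilde y$ and $k\sigma(\tilde y)$ by $g_1,g_2\in G(A[t^{\pm1}])$, and put $g=g_1^{-1}h_p(t-\zeta)g_2$. Over the fraction field of $A$, the element $g$ is regular at $t=0$. So $g\in G(A[t,(t-\zeta)^{-1}])$, and $g(t+\zeta)$ defines an $A$-point of $\Gr$.

The generic point of $g(t+\zeta)$ lies in $\Gr_{\preceq\lambda}$, since there $g_1$ and $g_2$ are regular at $t=\zeta$. Hence so does its closed point. This says that $\inv(y,h_{p_0}k_0\sigma(y))\preceq\lambda$.
\end{proof}

\begin{lem}\label{parallel}
If $y\in X\cap\Gr_{\preceq\xi}$ and $(x,y)$ is parallel, then $y\in H$.
\end{lem}
\begin{proof}
Let $\mu=\inv(x,y)=\sigma(\mu)$. Let $\mathcal D$ be the closure in $\mathbb A^1\times D\times\Gr_\mu\times\Gr_\mu$ of
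$$\mathcal D^\circ=\{(\zeta,p,y_1,z);\ \zeta\ne0,\ y_1=h_p(t-\zeta)z\}.$$
Suppose that $(K,y_1,p,h_pz)=a[0,\psi,\nu,\nu+\psi]$ with $a\in K$. Since $G(\kk[t])T(\kk[[t]])$ is dense in $K$, we may take $a\in G(\kk[t])$. Then $h_p=at^\nu a'$ with $a'\in G(\kk[t])$, and $z=a'^{-1}t^\psi K$. For $\zeta\neq0$ the element $(t-\zeta)^\nu$ fixes $t^\psi K$, so
$$\big(\zeta,\ p,\ a(t-\zeta)t^\psi K,\ a'(t-\zeta)^{-1}t^\psi K\big)\in\mathcal D^\circ.$$
Hence $(0,p,y_1,z)\in\mathcal D$. Passing to the closure of the orbit of the parallelogram, we obtain $(0,p_0,y,k_0\sigma(y))\in\mathcal D$.

The map $(\zeta,p,k,y_1)\mapsto(\zeta,p,y_1,k\sigma(y_1))$ on $S\times\Gr_\mu$ is flat, because $\Gr_\mu$ is homogeneous under $G_n$. So it is open, and the preimage of $\mathcal D$ is the closure of the preimage of $\mathcal D^\circ$. The preimage of $\mathcal D^\circ$ lies in $\cH^\circ$. Therefore $(s_0,y)\in\cH$.
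\end{proof}

\subsection{} It remains to show that $H$ is connected. Let $R$ be the henselization of $\mathcal O_{S,s_0}$. Schubert varieties of $G$ are universally homeomorphic to Schubert varieties of the simply connected cover, which are normal (\cite{Fa}, \cite[Theorem 0.3]{PR}). So they are geometrically unibranch, and both $R$ and $R/\zeta$ are domains. Since $\cH_R$ is proper over the henselian ring $R$, it suffices to show that $\cH_R$ is connected.

HN-irreducibility implies $\lambda^\diamond\neq0$. Let $M\ne G$ be the centralizer of $\lambda^\diamond$. Let $N^+$ and $N^-$ be the unipotent radicals of the corresponding standard and opposite parabolic subgroups. Each $\sigma^i(\lambda)$ is central in $M$. Let $\kk'$ be an algebraic closure of the fraction field of $R/\zeta$.

\begin{lem}\label{ordinary}
The map $R\to\kk'$ lifts to a homomorphism $j:R\to\kk'[[\zeta]]$ with $j(\zeta)=\zeta$ such that
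$$j(\gamma)=a(t-\zeta)^\lambda\sigma(a)^{-1}\quad\text{for some }a\in G_n(\kk'[[\zeta]]).$$
\end{lem}
\begin{proof}
Define $\Psi:N^-_n\times M_n\times N^+_n\to G_n$ by
$$\Psi(u^-,m,u^+)=(t^{-\lambda}u^-t^\lambda)\,m\,u^+\cdot\sigma\big(u^-\,m\,(t^\lambda u^+t^{-\lambda})\big)^{-1}.$$
On the fiber over $1$ we have $\sigma(u^-)=t^{-\lambda}u^-t^\lambda$, $\sigma(m)=m$ and $u^+=\sigma(t^\lambda u^+t^{-\lambda})$. Iterating the first and last equations gives $u^-=u^+=1$. So this fiber is finite, and $\Psi$ is dominant.

The map $R\to\kk'$ gives a point $(0,p,k)$ over the generic point of $D\times G_n$. Write $h_p=a_1t^\lambda a_2$ with $a_i\in G(\kk_0[t])$, where $\kk_0\subseteq\kk'$ is the algebraic closure of $\kk(D)$. The point $k$ is generic over $\kk_0$, and hence so is $a_2k\sigma(a_1)$. Thus $a_2k\sigma(a_1)=\Psi(u^-,m,u^+)$ for some $\kk'$-point $(u^-,m,u^+)$.

Put $\Lambda=(t-\zeta)^\lambda$, and consider the elements
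$$a_3=u^-m(\Lambda u^+\Lambda^{-1}),\qquad a_4=(\Lambda^{-1}u^-\Lambda)mu^+$$
of $G_n(\kk'[[\zeta]])$. They satisfy $\Lambda a_4=a_3\Lambda$. Set
$$a=a_1(t-\zeta)a_3,\qquad\tilde k=a_2(t-\zeta)^{-1}a_4\sigma(a)^{-1}.$$
Then $\tilde k\equiv k$ modulo $\zeta$, and $\gamma(\zeta,p,\tilde k)=a\Lambda\sigma(a)^{-1}$. The point $(\zeta,p,\tilde k)$ gives a map $\mathcal O_{S,s_0}\to\kk'[[\zeta]]$. It extends to the required $j$ because $R$ is ind-\'etale over $\mathcal O_{S,s_0}$.
\end{proof}

Let $\mathcal V$ be the valuation ring of an algebraic closure of $\kk'((\zeta))$, with maximal ideal $\mathfrak m$. Let $f$ be the order of $\sigma$ on $Y$. Choose $\varepsilon=\sum_i\varepsilon_it^i$ with
$$\varepsilon_0^{q^f-1}=-\zeta,\qquad\varepsilon_i^{q^f}+\zeta\varepsilon_i=\varepsilon_{i-1}\quad(i\ge1).$$
Then $\varepsilon\in\mathfrak m[[t]]$ and $\sigma^f(\varepsilon)=(t-\zeta)\varepsilon$. The element
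$$\tau=\prod_{i=0}^{f-1}\sigma^i(\varepsilon)^{-\sigma^i(\lambda)}\in T(\mathcal V[1/\zeta][[t]])$$
is central in $M$ and satisfies $\tau\sigma(\tau)^{-1}=(t-\zeta)^\lambda$.

The equation $g\sigma(g)^{-1}=\gamma$ defines a torsor under the finite group $G_n(\FF_q)$ over the connected scheme $\mathrm{Spec}\,R[1/\zeta]$. Let $\cL$ be its connected component containing the point $a\tau$ over $j$. Let $\Gamma_0\subseteq G(\FF_q[[t]])$ be the preimage of the stabilizer of $\cL$.

For $e\in E$, the image $\cL e\subseteq\cH_R$ of $g\mapsto ge$ is connected. These images cover $\cH^\circ_R$, which is dense in $\cH_R$ because $R$ is flat over $S$. Write $e\sim e'$ if $\cL e$ and $\cL e'$ lie in the same connected component of $\cH_R$. We have to show that $E$ is a single equivalence class.

\begin{lem}\label{collapse}
If $e,e'\in E$ lie in the same $N^-(F)$-orbit, then $e\sim e'$.
\end{lem}
\begin{proof}
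By the Iwasawa decomposition, $e=umK$ and $e'=u'mK$ with $u,u'\in N^-(F)$ and $m\in M(F)$. For a root $\alpha$ of $N^-$, the integers $-\<\alpha,\sigma^i(\lambda)\>$ are nonnegative and not all zero. So $\alpha(\tau)\in\mathfrak m[[t]]$. Hence
$$a\tau e=a(\tau u\tau^{-1})mK$$
extends to a $\mathcal V$-point of $\cH_R$ whose reduction is that of $amK$. The same holds for $e'$. So the closures of $\cL e$ and $\cL e'$ meet.
\end{proof}

Let $\Gamma$ be the group generated by $\Gamma_0$ and $N^-(\FF_q[[t]])$. By the definition of $\Gamma_0$ and Lemma \ref{collapse}, we have $ge\sim e$ for all $g\in\Gamma$ and $e\in E$. The next lemma uses the full strength of HN-irreducibility.

\begin{lem}\label{irreducible}
The image of $\Gamma$ in $G(\FF_q)$ lies in no proper parabolic subgroup defined over $\FF_q$.
\end{lem}
\begin{proof}
Suppose that it lies in such a subgroup $Q$. Since $Q\supseteq N^-(\FF_q)$, no wall strictly separates the facets of $Q$ and $MN^-$ in a common apartment of the spherical building over $\FF_q$. So these two groups contain a common Borel subgroup $mB^-m^{-1}$ with $m\in M(\FF_q)$, where $B^-$ is opposite to $B$.

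Let $\omega$ be $q-1$ times the sum of the positive roots outside $m^{-1}Qm$. It is dominant, nonzero and fixed by $\sigma$, so $V=V_\omega$ is defined over $\FF_q$. Let $v_0$ be a rational lowest weight vector and put $v=mv_0$. Then $Q(\FF_q)$ fixes $v$. Put $r=\<\omega,\lambda\>$, which is divisible by $q-1$.

By \S\ref{setup}, the matrix of $t^rh$ on $V$ is polynomial in $t$. So
$$\mathsf A=(-\zeta)^r\gamma|_{t=0}\in\mathrm{End}(V)\otimes R,$$
and its value at $s_0$ is $t^rb$ modulo $t$. All slopes of the isocrystal $(V\otimes L,t^rb\sigma)$ are at least $\<\omega,\lambda^\diamond-\nu_b\>$, which is positive by HN-irreducibility. Hence $\mathsf A\sigma$ is nilpotent modulo the maximal ideal $\mathfrak m_R$ of $R$.

The function $g\mapsto g|_{t=0}\,v$ on $\cL$ is invariant under $\Gamma_0$. So it descends to $v_1\in V\otimes R[1/\zeta]$ with $\gamma|_{t=0}\,\sigma(v_1)=v_1$. The vector $v_2=(-\zeta)^{-r/(q-1)}v_1$ then satisfies
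$$\mathsf A\sigma(v_2)=v_2.$$
We have
$$\tau|_{t=0}\,v=\varepsilon_0^{r(1+q+\dots+q^{f-1})}v=(-\zeta)^{r/(q-1)}v.$$
So $j(v_2)=a|_{t=0}\,v$ is a nonzero element of $V\otimes\kk'[[\zeta]]$. Since $R/\zeta\to\kk'$ is injective, it follows that $0\ne v_2\in V\otimes R$.

By nilpotence, $v_2\equiv0$ modulo $\mathfrak m_R$. The equation $v_2=\mathsf A\sigma(v_2)$ now gives $v_2\equiv0$ modulo $\mathfrak m_R^{q^i}$ for all $i$. So $v_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{k2}]
In view of Lemmas \ref{inX} and \ref{parallel}, it only remains to show that $E$ is a single class. The set $E$ is the union of the orbits $\Gr_\mu(\FF_q)=G(\FF_q[[t]])t^\mu K$ over the dominant $\mu\preceq\xi$ fixed by $\sigma$. By Lemmas \ref{generate} and \ref{irreducible}, $\Gamma\supseteq G(\FF_q[[t]])^+$. So $\Gamma$ is transitive on each $\Gr_\mu(\FF_q)$, and each of these sets lies in one class.

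Let $\mu\ne\xi_0$. Let $\theta_1,\theta_2,\dots$ be the highest roots of the irreducible components of $\Phi$. They are permuted transitively by $\sigma$, and they are roots of $N^+$. We have $\<\theta_i,\mu\>=k+1\ge2$ with $k$ independent of $i$. Choose a $\sigma$-fixed element $u\ne1$ of $\prod_iU_{\theta_i,k}$. All its components are nontrivial. By Lemma \ref{rankone} (a),
$$ut^\mu K=u't^{\mu'}K,\qquad\mu'=\mu-\sum_i\theta_i^\vee\prec\mu,$$
for a unique $u'\in\prod_iU_{-\theta_i,-k}$. By uniqueness $u'\in N^-(F)$. So $t^\mu K\sim ut^\mu K\sim t^{\mu'}K$ by Lemma \ref{collapse}. By induction on $\mu$, every element of $E$ is equivalent to $t^{\xi_0}K$.
\end{proof}

\end{document}
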